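# Estimating the First Frequency Moment without Heavy Hitters

Claude

*Autonomous unpublished manuscript*

## Abstract

Ganguly and Kar showed that the first frequency moment $F_1=\sum_i|f_i|$ of a stream with insertions and deletions can be estimated to within a factor $1\pm\epsilon$ using $O(\epsilon^{-2}\log(n/\epsilon)\log(mM))$ bits and $O((\log n)(\log\epsilon^{-1}))$ time per update. Their algorithm and its successors find the heavy items of the stream and estimate the heavy and light contributions separately.

We give a short proof that needs no such separation. The algorithm keeps one hash table with five counters per bucket, and returns a sum of closed-form expressions in these counters. Its analysis is a single variance calculation, followed by standard rounding and derandomization. The resulting bounds are somewhat stronger: $O((\epsilon^{-2}+\log n)\log(mM))$ bits and $O(\log n+\log\epsilon^{-1})$ time per update.

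## 1 Introduction

A data stream is a sequence of at most $m$ updates $(i,v)$, where $i\in[n]=\{1,\dots,n\}$ and $v$ is an integer with $|v|\le M$. An update adds $v$ to the frequency $f_i$, which starts at zero and may become negative. The $p$th frequency moment is $F_p=\sum_i|f_i|^p$. We want to read the stream once and output, with constant probability greater than $1/2$, a number within $\epsilon F_1$ of $F_1$.

Space is measured in bits and includes all stored randomness. Time is measured in arithmetic and bitwise operations on words of $O(\log(mM))$ bits. Throughout, $n\ge2$, $mM\ge2$ and $0<\epsilon\le1/2$, and $\log$ is to base 2.

### 1.1 Review: Previous work on estimating small moments

The study of frequency moments in streams goes back to Alon, Matias and Szegedy [1]. For $F_2$, a single hash table with $O(\epsilon^{-2})$ buckets suffices [3, 16]. The reason is that a bucket holding one item reports that item's contribution exactly, so all of the variance comes from collisions. We obtain the same behaviour for $F_1$.

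**Indyk's estimator.** Indyk [8] estimates $F_1$ from $O(\epsilon^{-2})$ inner products of $f$ with vectors of independent Cauchy variables. He generates these variables by Nisan's pseudorandom generator [14]. Every update changes all of the inner products.

**Li's estimator.** Li [12] showed that a scaled geometric mean of such inner products is unbiased. Three inner products are enough for the variance to be $O(F_1^2)$.

**Heavy and light items.** To speed up updates, one can hash the items into buckets and apply Li's estimator in each. This alone fails, because an item of frequency comparable to $F_1$ contributes variance of order $F_1^2$ even when it is alone in its bucket.

Ganguly and Kar [7], and independently Nelson and Woodruff [13], therefore identify the heavy items, discard their buckets, rescale the rest, and estimate the heavy part with further data structures. These are the works closest to ours. Both use space $O(\epsilon^{-2}\log(n/\epsilon)\log(mM))$. The update time is $O((\log n)(\log\epsilon^{-1}))$ in [7] and $O(\log(n/\epsilon))$ in [13]. Ganguly [5] extends this plan to other values of $p$.

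**Other work.** Kane, Nelson and Woodruff [11] attain the optimal space $O(\epsilon^{-2}\log(mM)+\log\log n)$, with update time $O(\epsilon^{-2}\log^2\epsilon^{-1})$. Kane, Nelson, Porat and Woodruff [10] keep this space and lower the time to $O(\log^2\epsilon^{-1}\log\log\epsilon^{-1})$. Kacham, Pagh, Thorup and Woodruff [9] lower it to $O(\log n)$ when $\epsilon$ is polynomially small in $n$. The last two algorithms also separate heavy from light items. The sampling algorithms of [6, 2] have fast updates, but their space for $F_1$ grows as $\epsilon^{-3}$.

### 1.2 Contributions

We prove that $F_1$ can be estimated to within $1\pm\epsilon$, with probability at least $3/4$, using $O((\epsilon^{-2}+\log n)\log(mM))$ bits and $O(\log n+\log\epsilon^{-1})$ time per update (Theorem 3.7). This implies the theorem of Ganguly and Kar [7, Theorem 3.9 and Section 3.5]. For large $\epsilon$, the algorithm of [10] still uses less space than ours.

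The new step is a correction to Li's estimator. It has mean zero, costs two extra counters, and cancels the error of a bucket holding a single item. As a result, we need no heavy-hitter structure, no estimate of a residual moment, and no conditioning on collision events. The hash function only has to be pairwise independent.

The other ingredients are borrowed:

- The table with three Cauchy sketches per bucket is from [7, 13].
- Subtracting a correlated variable of mean zero is the classical method of control variates. See [15] for a different use of it in moment estimation.
- The derandomization is Indyk's [8], with the observation from [11, 9] that the generator only has to fool a machine holding a few counters.

The proof relies only on textbook facts about the Cauchy distribution, pairwise independent hashing, and Nisan's theorem.

## 2 Algorithm for estimating $F_1$

We first describe the algorithm with real numbers and independent Cauchy variables. Sections 3.3 and 3.4 remove these idealizations.

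*Notation.* A standard Cauchy variable $C$ has density $1/(\pi(1+t^2))$. We use three standard facts.

1. If $C_1,\dots,C_n$ are independent copies of $C$, then $\sum_i a_iC_i$ is distributed as $(\sum_i|a_i|)\,C$.
2. $\mathsf E|C|^q=1/\cos(\pi q/2)$ for $0\le q<1$.
3. If $\theta$ is uniform on $(0,\pi)$, then $\cot\theta$ is distributed as $C$.

A *Cauchy triple* $Z\in\mathbb R^3$ consists of three independent copies of $C$. Li's estimator is the function

$$G(z)=\tfrac{3\sqrt3}{8}\,|z_1z_2z_3|^{1/3},\qquad z\in\mathbb R^3 .$$

It satisfies $G(az)=|a|G(z)$. By the second fact, $\mathsf E|C|^{1/3}=2/\sqrt3$ and $\mathsf E|C|^{2/3}=2$. Hence

$$\mathsf E\,G(Z)=1,\qquad K:=\mathsf E\,G(Z)^2=\tfrac{27}{8}. \tag{1}$$

We set $\operatorname{sgn}(0)=1$.

**The data structure.** Let $k$ be the least power of two with $k\ge100/\epsilon^2$. Choose $h:[n]\to[k]$ from a pairwise independent family. Independently of $h$, choose independent Cauchy triples $Z_1,\dots,Z_n$. Bucket $b\in[k]$ stores

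$$X_b=\sum_{h(i)=b}f_iZ_i\in\mathbb R^3,\qquad W_b=\sum_{h(i)=b}f_i\,(G(Z_i)-1),\qquad S_b=\sum_{h(i)=b}f_i .$$

These five counters are linear in $f$. An update $(i,v)$ adds $v\cdot(Z_i,\,G(Z_i)-1,\,1)$ to bucket $h(i)$.

### 2.1 Estimator

The algorithm returns

$$\hat F_1=\sum_{b=1}^kY_b,\qquad\text{where}\qquad Y_b=G(X_b)-\operatorname{sgn}(S_b)\,W_b. \tag{2}$$

If bucket $b$ holds only item $i$, then

$$Y_b=|f_i|\,G(Z_i)-|f_i|\,(G(Z_i)-1)=|f_i| ,$$

with no error. In any bucket, $S_b$ does not depend on the Cauchy variables, so the correction has mean zero. Thus the algorithm never has to know which buckets contain a heavy item.

## 3 Analysis

### 3.1 Analysis of the Bucket Estimator

We first show that Cauchy noise cannot decrease $G$ on average.

**Lemma 3.1** *For $z\in\mathbb R^3$, $\beta\ge0$ and a Cauchy triple $Z$, we have $\mathsf E\,G(z+\beta Z)\ge G(z)$.*

**Proof** The coordinates of $Z$ are independent, so it suffices to show $\mathsf E|t+\beta C|^{1/3}\ge|t|^{1/3}$ for real $t\ne0$. Write $C=\cot\theta$ and $(t,\beta)=\rho(\cos\phi,\sin\phi)$ with $\rho\ge|t|$. Then

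$$t+\beta C=\rho\,\frac{\sin(\theta+\phi)}{\sin\theta}.$$

The function $\ln|\sin(\cdot)|$ has period $\pi$ and is integrable over a period. Therefore $\mathsf E\ln|t+\beta C|=\ln\rho$, and Jensen's inequality gives $\mathsf E|t+\beta C|^{1/3}\ge\rho^{1/3}\ge|t|^{1/3}$. ∎

The next lemma is the core of the proof. Its variance bound has no diagonal terms.

**Lemma 3.2** *Fix $h$ and a bucket $b$, and let $I=h^{-1}(b)$. Then*

$$\mathsf E\,Y_b=\sum_{i\in I}|f_i|,\qquad \mathsf{Var}\,Y_b\le14\sum_{i,j\in I,\ i\ne j}|f_i||f_j| .$$

**Proof** Drop the subscript $b$. Put $F=\sum_{i\in I}|f_i|$ and $Q=\sum_{i\in I}f_i^2$, so that $F^2-Q$ is the sum in the variance bound. The sign $\sigma=\operatorname{sgn}(S)$ is a constant.

The vector $X$ is distributed as $F$ times a Cauchy triple. By (1), $G(X)$ has mean $F$ and variance $(K-1)F^2$, while $W$ has mean $0$ and variance $(K-1)Q$. In particular, $\mathsf E\,Y=F$.

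For $i\in I$, let $\gamma_i=\mathsf{Cov}(G(X),G(Z_i))$. Given $Z_i$, the vector $X$ is distributed as $f_iZ_i+(F-|f_i|)Z$ for an independent triple $Z$. Lemma 3.1 gives $\mathsf E[G(X)\mid Z_i]\ge|f_i|G(Z_i)$, and hence $\mathsf E[G(X)G(Z_i)]\ge K|f_i|$. This proves the first of the inequalities

$$K|f_i|-F\ \le\ \gamma_i\ \le\ (K-1)F, \tag{3}$$

and the second is Cauchy–Schwarz.

Let $J=\{i\in I:\sigma f_i<0\}$ and $N=\sum_{i\in J}|f_i|$. By (3),

$$\begin{aligned}
\mathsf{Var}\,Y&=(K-1)(F^2+Q)-2\sum_{i\in I}\sigma f_i\gamma_i\\
&=(K-1)(F^2+Q)-2\sum_{i\in I}|f_i|\gamma_i+4\sum_{i\in J}|f_i|\gamma_i\\
&\le(K-1)(F^2+Q)-2(KQ-F^2)+4(K-1)NF\\
&=(K+1)(F^2-Q)+4(K-1)NF .
\end{aligned}$$

Since $F-2N=\sigma S\ge0$, we have $NF\le2N(F-N)$. The quantity $2N(F-N)$ is the sum of $|f_i||f_j|$ over ordered pairs in $I$ with exactly one index in $J$, so it is at most $F^2-Q$. Thus $\mathsf{Var}\,Y\le(5K-3)(F^2-Q)$, and $5K-3=111/8<14$. ∎

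### 3.2 Total Error

**Lemma 3.3** $|\hat F_1-F_1|\le0.9\,\epsilon F_1$ *with probability at least $0.82$.*

**Proof** Given $h$, the variables $Y_b$ are independent, and $\mathsf E[\hat F_1\mid h]=F_1$ by Lemma 3.2. Since this conditional mean does not depend on $h$,

$$\mathsf{Var}\,\hat F_1=\mathsf E_h\,\mathsf{Var}[\hat F_1\mid h]\le14\sum_{i\ne j}|f_i||f_j|\Pr[h(i)=h(j)]\le\frac{14F_1^2}{k}.$$

By Chebyshev's inequality, the failure probability is at most $14/(0.81\,\epsilon^2k)\le14/81<0.18$. ∎

This completes the analysis of the estimator. What remains is to implement it.

### 3.3 Finite Precision

Let $R$ be the least power of two with $R\ge200n/\epsilon$, and let $\ell=8\log R$. Write each Cauchy variable as $\cot(\pi u)$ with $u$ uniform on $(0,1)$, and let $\tilde u$ be $u$ truncated to $\ell$ bits. The finite algorithm makes two replacements.

- In place of $\cot(\pi u)$, it uses a multiple of $R^{-6}$ that is within $R^{-6}$ of $\cot(\pi\tilde u)$. If $\tilde u\notin[1/R,1-1/R]$, it uses $0$ instead.
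- In place of $G$, it uses $\tilde G$, which is $G$ rounded down to a multiple of $1/R$.

Denote the resulting quantities by $\tilde Z_i,\tilde X_b,\tilde W_b,\tilde Y_b$ and $\tilde F_1$. Each item now needs only $3\ell$ random bits. The counters and the partial sums of the $\tilde Y_b$ are multiples of $R^{-6}$ of magnitude $O(RmM)$. They are maintained exactly in $O(\log(RmM))$ bits each.

**Lemma 3.4** *With probability at least $0.97$, we have $|\tilde F_1-\hat F_1|\le\epsilon F_1/50$. Moreover, $\tilde Z_i$ and $\tilde G(\tilde Z_i)$ can be computed from the $3\ell$ bits of item $i$ by $O(\log R)$ operations on $O(\log R)$-bit integers.*

**Proof** See Appendix A.

### 3.4 Reducing Random Bits

We use Nisan's generator in the following form.

**Theorem 3.5 (Nisan [14])** *There is a constant $c>0$ such that the following holds whenever $d\le cw$. Choose $y\in\{0,1\}^w$ uniformly, and choose $g_1,\dots,g_d$ independently from a pairwise independent family of maps $\{0,1\}^w\to\{0,1\}^w$. For $0\le j<2^d$ with binary digits $j_d\cdots j_1$, let*

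$$B_j=g_1^{j_1}\circ\cdots\circ g_d^{j_d}(y),$$

*where $g^0$ is the identity. Consider any automaton with at most $2^{cw}$ states that reads one $w$-bit block per step. Its acceptance probabilities on $B_0,\dots,B_{2^d-1}$ and on independent uniform blocks differ by at most $2^{-cw}$.*

Take $d=\lceil\log(kn)\rceil$, and let $w$ be a sufficiently large constant multiple of $\lceil\log(RmM)\rceil$. Choose the generator independently of $h$. Item $i$ takes its $3\ell$ bits from the block numbered

$$(h(i)-1)\,n+(i-1).$$

With this numbering, the blocks of each bucket precede those of the next.

**Lemma 3.6** *With these pseudorandom bits, $|\tilde F_1-F_1|\le\epsilon F_1$ with probability at least $0.78$.*

**Proof** Fix $f$ and $h$, and build both into the following automaton. Its state consists of its position, five counters and a running total.

On block $(b-1)n+(i-1)$, the automaton checks whether $h(i)=b$. If so, it adds $f_i\cdot(\tilde Z_i,\tilde G(\tilde Z_i)-1,1)$ to the counters. After the last block of bucket $b$, it adds $\tilde Y_b$ to the total and clears the counters. It ignores any blocks after the first $kn$, and accepts if the total is within $\epsilon F_1$ of $F_1$.

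By linearity, the final total is exactly the output of the streaming algorithm. The state has $O(\log(RmM))$ bits. Hence, for our choice of $w$, Theorem 3.5 applies with error at most $0.01$. This holds for every $h$, and so also on average over $h$.

With uniform blocks, distinct items receive independent uniform bits, whatever $h$ is. Lemmas 3.3 and 3.4 then give success probability at least $0.79$. ∎

### 3.5 Space and Update time

**Theorem 3.7** *There is a one-pass algorithm that returns a number within $\epsilon F_1$ of $F_1$ with probability at least $3/4$. It uses $O((\epsilon^{-2}+\log n)\log(mM))$ bits. It processes each update in $O(\log n+\log\epsilon^{-1})$ operations on $O(\log(mM))$-bit words, in the worst case.*

**Proof** Suppose first that $\epsilon\ge1/(3mM)$ and $n\le100m^2$. Then $w=O(\log(mM))$.

For each $g_t$, use the pairwise independent family $x\mapsto\lfloor((ax+a')\bmod2^{2w})/2^w\rfloor$, with $a,a'$ uniform $2w$-bit integers [4]. For $h$, use the leading $\log k$ bits of one more such map. Each map takes $O(1)$ words to store and $O(1)$ operations to evaluate.

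The algorithm stores $5k$ counters, $d+1$ maps and $y$. This is $O(k+d)=O(\epsilon^{-2}+\log n)$ words. An update evaluates at most $d+1$ maps, computes $\tilde Z_i$ and $\tilde G(\tilde Z_i)$, and changes five counters. By Lemma 3.4, this takes $O(d+\log R)=O(\log n+\log\epsilon^{-1})$ operations. Lemma 3.6 gives success probability at least $0.78$.

Two standard reductions remove the assumptions.

If $\epsilon<1/(3mM)$, run the algorithm with accuracy $1/(3mM)$ and round to the nearest integer. Since $F_1$ is an integer of size at most $mM$, a successful run returns it exactly.

If $n>100m^2$, let $n'$ be the power of two in $[50m^2,100m^2)$. Rename each item by multiplying its binary representation by a random Toeplitz matrix over $\mathrm{GF}(2)$ with $\log n'$ rows. This costs $O(\log n)$ bits, and $O(\log n)$ word operations per update. Two distinct items get the same name with probability $1/n'$. At most $m$ items occur in the stream, so $F_1$ is unchanged except with probability $\binom m2/n'\le0.01$. The overall success probability is at least $0.77$. ∎

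*Remark.* We have taken the space bound of [7] from its Sections 1.2, 3.5 and 4. Its abstract places a parenthesis differently, as $O(\epsilon^{-2}(\log n+(\log\epsilon^{-1})\log(mM)))$. This appears to be a misprint, since the algorithm there keeps $\Omega(\epsilon^{-2}\log n)$ counters. Theorem 3.7 gives this smaller bound too when $\log n\le\epsilon^{-2}\log\epsilon^{-1}$. In the remaining range, the earlier algorithm of [11] already meets it, with update time $O(\epsilon^{-2}\log^2\epsilon^{-1})=O((\log n)(\log\epsilon^{-1}))$.

## 4 Conclusion

With two extra counters per bucket, the variance of a hashed Cauchy sketch comes only from colliding pairs of items. One hash table then estimates $F_1$, just as one hash table estimates $F_2$. The sketch has $O(\epsilon^{-2})$ counters, and each update changes five of them. The logarithmic update time and the additive $O(\log n\log(mM))$ term in the space arise only from generating the coefficients.

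## A Proofs

**Proof of Lemma 3.4** *Error.* Except with probability $6n/R\le0.03$, all $3n$ numbers $u$ lie in $[1/R,1-1/R]$. Assume this. Their truncations then lie in the same interval.

On this interval $\sin(\pi u)\ge2/R$. So $\cot(\pi u)$ has magnitude at most $R/2$, and its derivative has magnitude at most $R^2$. Thus $Z_i,\tilde Z_i\in[-R,R]^3$ and

$$\|Z_i-\tilde Z_i\|_\infty\le R^2\cdot R^{-8}+R^{-6}\le R^{-5}.$$

If $z,z'\in[-T,T]^3$ and $\|z-z'\|_\infty\le\delta$, then their coordinate products differ by at most $3T^2\delta$. Since $|a^{1/3}-b^{1/3}|\le|a-b|^{1/3}$ for $a,b\ge0$, and $\frac{3\sqrt3}{8}\cdot3^{1/3}<1$, we get

$$|G(z)-G(z')|\le(T^2\delta)^{1/3}. \tag{4}$$

Fix a bucket $b$ and put $F=\sum_{h(i)=b}|f_i|$. If $F=0$, then $Y_b=\tilde Y_b=0$. Otherwise $F\ge1$, and we apply (4) twice.

- With $T=R$ and $\delta=R^{-5}$, it gives $|\tilde G(\tilde Z_i)-G(Z_i)|\le2/R$. Hence $|\tilde W_b-W_b|\le2F/R$.
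- With $T=RF$ and $\delta=R^{-5}F$, it gives $|\tilde G(\tilde X_b)-G(X_b)|\le(F+1)/R\le2F/R$.

The counter $S_b$ is the same in both algorithms, so $|\tilde Y_b-Y_b|\le4F/R$. Summing over the buckets gives $|\tilde F_1-\hat F_1|\le4F_1/R\le\epsilon F_1/50$.

*Time.* Store $\pi$ to $O(\log R)$ bits. The first $O(\log R)$ terms of the Taylor series, in $O(\log R)$-bit fixed-point arithmetic, give $\sin(\pi\tilde u)$ and $\cos(\pi\tilde u)$ to within $R^{-10}$. Each term costs $O(1)$ operations. Since the sine is at least $2/R$, the quotient is within $R^{-8}$ of $\cot(\pi\tilde u)$. Rounding it to the nearest multiple of $R^{-6}$ gives the required value.

Finally, $G(z)^6=(27/64)^3(z_1z_2z_3)^2$. So $\tilde G(\tilde Z_i)$ can be found by binary search over the multiples of $1/R$ in $[0,R]$, using $O(\log R)$ exact comparisons of $O(\log R)$-bit integers. ∎
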